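\documentclass[11pt]{article}
\usepackage{fullpage,microtype,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\expec}[1]{\mathbb E\left[#1\right]}
\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\sample}{\mathsf{Sample}}
\renewcommand{\paragraph}[1]{\vspace{0.05in}\noindent{\bf\boldmath #1}}

\title{Kernelization via Sampling:\\ A Short Proof by Exchanging Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the vertices of a graph with $100k$ colors using a pairwise independent
hash function, keep one edge for each pair of colors, and repeat $O(\log k)$
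times. Chitnis et al.\ proved that if the maximum matching has size at most
$k$, then with high probability the kept edges have the same matching number
and vertex cover number as the whole graph. We give a short, self-contained
proof based on one exchange argument: each round lets us trade most of the
unsampled edges of a small certificate for sampled ones. We obtain:
\begin{itemize}
\item {\em Matching and Vertex Cover:} The theorem with its original
parameters. Both problems are handled together, with no case analysis on
degrees. The argument for matching needs no promise about the input and also
applies to weighted graphs and hypergraphs.
\item {\em Hitting Set:} The corresponding theorem for $d$-uniform
hypergraphs, again with $O(k)$ colors and $O(\log k)$ rounds, and without the
Sunflower Lemma.
\end{itemize}
\end{abstract}

\section{Introduction}

A dynamic graph stream describes a graph by a sequence of edge insertions and
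deletions. Parameterized stream algorithms, introduced by Chitnis, Cormode,
Hajiaghayi and Monemizadeh~\cite{CCHM} and by Fafianie and Kratsch~\cite{FK},
aim to use space governed by the size $k$ of the solution rather than by the
size of the graph. A basic result in this area is due to Chitnis, Cormode,
Esfandiari, Hajiaghayi, McGregor, Monemizadeh and
Vorotnikova~\cite[Theorem~4]{CCEHMMV}. They showed that a random subgraph,
which can be maintained in $\tilde O(k^2)$ space, preserves the matching number
and the vertex cover number of any graph whose matchings have at most $k$
edges. The space is optimal up to logarithmic factors, and the algorithm
continues to be used as a subroutine; see, e.g., McGregor~\cite{McGregor}.

\paragraph{Our Results and Related Work.}
We give a simpler proof of this theorem, for the same sampling procedure and
the same parameters. All of the probability is in one lemma, proved in
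Section~\ref{sec:basic}, which bounds the chance of a hash collision and takes
an expectation.

\paragraph{Matchings and Vertex Cover.}
The proof in~\cite{CCEHMMV} divides the vertices by degree. One estimate shows
that edges between low-degree vertices are sampled. A second shows that
high-degree vertices keep many neighbors. Both kinds of object are then counted
for a union bound, and two more arguments show that these events preserve the
two optima. In Section~\ref{sec:matching} we need only two facts instead:
splitting vertices cannot decrease either optimum, and each optimum has a
certificate with $O(k)$ vertices. For vertex cover the second fact is a
classical bound of Erd\H{o}s and Gallai~\cite{EG}, whose short proof we include.

Other algorithms are known for matching alone. Bury and
Schwiegelshohn~\cite{BS} find the size of a small matching by sketching the
Tutte matrix. Chen et al.~\cite{CHKLX} find a heaviest matching with $k$ edges,
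with no promise about the graph, using a new two-level hashing scheme. Our
analysis shows that the original sampler also solves the latter problem.

\paragraph{Hitting Set.}
Chitnis et al.\ extended their theorem to $d$-uniform hypergraphs using the
Sunflower Lemma. Bishnu et al.~\cite{BGKMS} considered one step of that proof
incomplete and gave another proof based on sunflowers. In
Section~\ref{sec:hitting} we derive the result from the same lemma as before.
As in those papers, $d$ is a constant. Our number of colors is $d^{O(d)}k$,
whereas theirs is $2^{O(d)}k$.

\paragraph{Earlier Ideas.}
Replacing each edge of a solution by a sampled edge with the same colors is an
idea from~\cite[Sections~2 and~5]{CCEHMMV}, in the spirit of color
coding~\cite{AYZ}. There it is used in a single round, with $\Theta(k^2)$
colors so that the solution has no collisions. The step that appears to be new
is to make partial replacements and choose the certificate afresh after each
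round. In Section~\ref{sec:hitting} we also borrow from~\cite{CCEHMMV} the idea
of a small vertex set that meets every edge not containing a given core.

\section{Basic Exchange Technique}\label{sec:basic}

\paragraph{Basic Approach and Intuition.}
Fix a matching with $k$ edges and color the vertices with $100k$ colors. Some
endpoints will collide, but most edges of the matching will have two colors
that appear nowhere else in the matching. Swap each such edge for the sampled
edge with the same two colors. The result is another matching with $k$ edges,
most of which have been sampled. The next coloring is independent of this new
matching, so we can do the same to the edges that are still unsampled. After
$O(\log k)$ rounds none are left. The swaps occur only in the analysis.

\paragraph{The Sampling Distribution.}
Let $G=(V,E)$ be a hypergraph whose edges have exactly $d$ vertices; graphs are
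the case $d=2$. Subgraphs may have isolated vertices.

\begin{definition}[Chitnis et al.~\cite{CCEHMMV}]
In one \emph{round}, draw $c:V\to[b]$ from a pairwise independent family. For
each color set $S$ such that $c(e)=S$ for some $e\in E$, keep one such edge,
chosen uniformly. We write $G'\sim\sample_{b,d,r}$ if $G'$ has vertex set $V$
and consists of the edges kept in $r$ independent rounds.
\end{definition}

In a dynamic stream this is implemented with one $\ell_0$-sampler~\cite{JST}
per round and color set, for a total of $\tilde O(b^dr)$ space~\cite{CCEHMMV}.

\paragraph{Exchanging Edges.}
The swaps described above may split a vertex into several, but they never merge
two vertices. The next definition records this.

\begin{definition}
Let $K$ be a subgraph of $G$ and let $\phi:V\to V$ fix every vertex of $K$.
Replace each edge $e$ of $K$ by an edge $e^*$ of $G$ with $\phi(e^*)=e$
(possibly $e^*=e$), adding vertices as needed. The resulting subgraph $K^*$ is
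called a \emph{lift} of $K$.
\end{definition}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Consider a nonempty family of subgraphs of $G$, called \emph{witnesses}, each
with at most $s$ vertices. Suppose that every lift of a witness contains a
witness. Then $G'\sim\sample_{b,d,r}$ contains a witness with probability at
least $1-\binom{s}{d}(ds/b)^r$.
\end{lemma}

\begin{proof}
Let $X_t$ be the minimum, over all witnesses, of the number of edges of the
witness that are \emph{missing}, i.e., not kept in any of the first $t$ rounds.
Condition on these rounds, fix a witness $K$ with $X_t$ missing edges, and let
$c$ be the coloring in round $t+1$. Call an edge of $K$ \emph{clean} if none of
its vertices shares a color with another vertex of $K$. By the union bound, a
given edge fails to be clean with probability at most $ds/b$.

For each clean missing edge $e$, let $e^*$ be the edge kept in round $t+1$ with
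$c(e^*)=c(e)$. For every other edge of $K$, let $e^*=e$. If exactly one vertex
of $K$ has color $c(x)$, let $\phi(x)$ be that vertex; otherwise let
$\phi(x)=x$. Then $\phi$ fixes every vertex of $K$ and $\phi(e^*)=e$ for all
$e$, so we have built a lift of $K$.

This lift contains a witness, and its only unsampled edges are missing edges of
$K$ that were not clean. Hence $\expec{X_{t+1}}\le (ds/b)\,\expec{X_t}$. Since
$X_0\le\binom sd$, we get $\prob{X_r\ge1}\le\expec{X_r}\le\binom sd(ds/b)^r$.
\end{proof}

\section{Matchings and Vertex Cover}\label{sec:matching}

In this section $G$ is a graph, $\match(G)$ is the size of a largest matching,
and $\vc(G)$ is the size of a smallest vertex cover. We prove the main theorem
of~\cite{CCEHMMV} with an explicit failure probability.

\begin{theorem}[Exact Solutions]\label{thm:exact}
Let $\match(G)\le k$ and $G'\sim\sample_{100k,2,r}$. With probability at least
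$1-16k^2\cdot12^{-r}$,
\[
\match(G')=\match(G)\quad\mbox{and}\quad\vc(G')=\vc(G)\ .
\]
In particular, $r=O(\log k)$ rounds give probability $1-1/\poly(k)$.
\end{theorem}

\paragraph{Intuition and Preliminaries.}
A witness will be a small subgraph with the same optimum as $G$. A lift has the
same optimum too, but it may have too many vertices, so we must be able to trim
it. For matching this is trivial. For vertex cover we use the following bound
of Erd\H{o}s and Gallai~\cite{EG}. The proof is the standard one, via an
inequality of Hajnal~\cite{Hajnal}.

\begin{lemma}\label{lem:small}
Every graph $L$ has a subgraph $K$ with $\vc(K)=\vc(L)$ and at most $2\vc(L)$
vertices.
\end{lemma}

\begin{proof}
Choose $K\subseteq L$ with $\vc(K)=\vc(L)$ and as few vertices as possible.
Deleting any vertex lowers $\vc(K)$, so every vertex lies in some minimum cover
of $K$. Write $\Gamma(I)$ for the set of neighbors of $I$ in $K$. It suffices
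to show that $|I|\le|\Gamma(I)|$ for every independent set $I$, since we can
then take $I$ to be the complement of a minimum cover.

Let $I$ be a smallest counterexample, let $S$ be a minimum cover that meets
$I$, and let $J=I\setminus S$. Then $|J|\le|\Gamma(J)|$ and
$\Gamma(J)\subseteq\Gamma(I)\cap S$, so
\[
|\Gamma(I)\setminus S|\le|\Gamma(I)|-|\Gamma(J)|<|I|-|J|=|I\cap S|\ .
\]
Thus $(S\setminus I)\cup\Gamma(I)$ is a cover smaller than $S$, a contradiction.
\end{proof}

\paragraph{Analysis.}
It remains to check the hypothesis of the Exchange Lemma.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $f$ be either $\match$ or $\vc$. The endpoints of a maximum matching cover
$G$, so $f(G)\le2k$. Call $K\subseteq G$ a witness if $f(K)=f(G)$ and $K$ has
at most $4k$ vertices. Every subgraph $L\subseteq G$ with $f(L)=f(G)$,
including $G$ itself, contains a witness: take a maximum matching of $L$, or
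apply Lemma~\ref{lem:small}.

Let $K^*$ be a lift of a witness $K$. Disjoint edges of $K$ lift to disjoint
edges, and if $S$ covers $K^*$ then $\phi(S)$ covers $K$. In either case
$f(K^*)\ge f(K)$. Hence $f(K^*)=f(G)$, and $K^*$ contains a witness.

By Lemma~\ref{lem:exchange} with $s=4k$, the graph $G'$ contains a witness, and
so $f(G')=f(G)$, except with probability at most
$8k^2(8/100)^r\le8k^2\cdot12^{-r}$. Add the failure probabilities for the two
choices of $f$.
\end{proof}

\paragraph{Extension to Weighted and Hypergraph Matching.}
For weighted inputs, a round keeps one edge for each color set and each
weight~\cite{CCEHMMV}. We can then always swap an edge for one of equal weight.
This gives the following, which is proved in Appendix~\ref{sec:omitted}.

\begin{theorem}\label{thm:weighted}
Let $G$ be a weighted $d$-uniform hypergraph that has a matching with $k$
edges, and let $b\ge2d^2k$. With probability at least $1-\binom{dk}{d}2^{-r}$,
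the sample $G'\sim\sample_{b,d,r}$ contains a matching of maximum weight among
the $k$-edge matchings of $G$.
\end{theorem}

Here $G$ may have much larger matchings. Applying the theorem with the number
of edges in an optimal matching as the parameter recovers the weighted and
hypergraph matching results of~\cite{CCEHMMV}.

\section{Hitting Set}\label{sec:hitting}

Let $G$ be $d$-uniform for a constant $d\ge2$. A vertex set \emph{hits} $G$ if
it meets every edge, and $\hs(G)$ is the least size of such a set.

\begin{theorem}\label{thm:hitting}
Let $s=d^{d+1}k+d(k+1)$, let $b\ge2ds$, and let $G'\sim\sample_{b,d,r}$. With
probability $1-O(k^{2d})\cdot2^{-r}$, every set of at most $k$ vertices that
hits $G'$ also hits $G$. In that event, $\hs(G)\le k$ implies $\hs(G')=\hs(G)$.
\end{theorem}

\paragraph{Intuition and Preliminaries.}
In place of a single certificate, we use one for each minimal set that all
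small hitting sets must meet. Call a set $C$ of $j\le d$ vertices \emph{forced}
if every hitting set of $G$ of size at most $d^{j+1}k$ meets $C$. A \emph{core}
is an inclusion-minimal forced set. Every edge is forced, so every edge
contains a core. For each unforced set $B$ with $|B|<d$, fix a hitting set
$T_B$ of size at most $d^{|B|+1}k$ that is disjoint from $B$. The usual
search-tree count, given in Appendix~\ref{sec:omitted}, shows that cores are few.

\begin{lemma}\label{lem:cores}
There are $O(k^d)$ cores.
\end{lemma}

\paragraph{Analysis.}
The next lemma shows that a given core is unlikely to be lost.

\begin{lemma}\label{lem:onecore}
Fix a core $C$. With probability at least $1-\binom sd2^{-r}$, every set of at
most $k$ vertices that hits $G'$ meets $C$.
\end{lemma}

\begin{proof}
Let $j=|C|$ and $A=\big(\bigcup_{v\in C}T_{C\setminus\{v\}}\big)\setminus C$,
so that $|A|\le jd^jk$. Every edge that avoids $A$ contains $C$. Indeed, for
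each $v\in C$ the edge must meet $T_{C\setminus\{v\}}$, and the only vertex of
this set that can lie outside $A$ is $v$.

A witness consists of the vertices of $A$ together with edges $e_0,\dots,e_k$
that avoid $A$ and whose \emph{petals} $e_i\setminus C$ are pairwise disjoint.
(If $j=d$, all these edges equal $C$ and the petals are empty.) A witness has
at most $s$ vertices, and one can be built greedily. After at most $k$ edges
have been chosen, the union of $A$ and their petals avoids $C$ and has size at
most $jd^jk+(d-j)k\le d^{j+1}k$. Since $C$ is forced, some edge avoids this
union, and we choose it next.

Now consider a lift of a witness. Since $\phi$ fixes each vertex of $A$, the
edge $e_i^*$ avoids $A$ and therefore contains $C$. The map $\phi$ is a
bijection from $e_i^*$ to $e_i$ that fixes each vertex of $C$, so it sends
$e_i^*\setminus C$ onto $e_i\setminus C$. The new petals are therefore pairwise
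disjoint, and the lift contains a witness.

By Lemma~\ref{lem:exchange}, $G'$ contains a witness with the stated
probability. A set that hits a witness and avoids $C$ must meet $k+1$ disjoint
petals, which is impossible with $k$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Take a union bound over the cores, using Lemmas~\ref{lem:cores}
and~\ref{lem:onecore}. A set that meets every core hits $G$. For the last
claim, apply this to a minimum hitting set of $G'$, which has size at most
$\hs(G)$.
\end{proof}

For $d=2$ and with $2k$ in place of $k$, we have $2ds\le88k$. So for the sample
in Theorem~\ref{thm:exact}, with $r=O(\log k)$, it also holds with probability
$1-1/\poly(k)$ that every minimum vertex cover of $G'$ is a minimum vertex
cover of $G$.

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
In the proof of Lemma~\ref{lem:exchange}, take $e^*$ to be the kept edge with
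the same colors and the same weight as $e$. The lemma then needs its hypothesis
only for lifts that preserve the weight of every edge. Let the witnesses be the
heaviest $k$-edge matchings. Disjoint edges lift to disjoint edges, so every
weight-preserving lift of a witness contains a witness. Apply the lemma with
$s=dk$, for which $ds/b\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cores}]
Let $C$ be a core of size $j$ and let $B\subsetneq C$. Then $B$ is unforced,
and the hitting set $T_B$ has size at most $d^jk$. Since $C$ is forced, $T_B$
contains a vertex of $C$, necessarily outside $B$. So $C$ can be reached from
$B=\emptyset$ in $j$ steps, each of which adds a vertex of $T_B$ to the current
set $B$. There are at most $d^dk$ choices per step, and hence at most
$\sum_{j=0}^d(d^dk)^j=O(k^d)$ cores.
\end{proof}

\end{document}
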